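\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that the three-dimensional Lieb--Thirring conjecture for sums of eigenvalues is false for the kinetic energy $(-\Delta)^s$ with $0<s\leq1/2$, in particular for relativistic fermions. The optimal constant is neither the Thomas--Fermi constant nor the one-particle constant. The Thomas--Fermi bound is violated by explicit states with a fixed density profile and arbitrarily many particles. The case $s=1$ remains open.
\end{abstract}

\title[The relativistic Lieb--Thirring conjecture in three dimensions]{The Lieb--Thirring conjecture fails for relativistic fermions in three dimensions}
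\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Functions $u_1,\ldots,u_N$ that are orthonormal in $L^2(\R^3)$, with density $\rho=\sum_j|u_j|^2$, satisfy Daubechies' inequality \cite{Dau}
\begin{align*}
\sum_{j=1}^N\langle u_j,\sqrt{-\Delta}\,u_j\rangle\geq K\int_{\R^3}\rho^{4/3}\dd x
\end{align*}
with $K>0$ independent of $N$. The free Fermi gas shows that $K\leq\frac34(6\pi^2)^{1/3}$. For the kinetic energy $-\Delta$, Lieb and Thirring \cite{LT} conjectured that the Fermi gas gives the optimal constant. We prove that the relativistic counterpart of their conjecture is false.

\begin{theorem}\label{thm:rel}
Let $n\geq1$ and $N=1^2+2^2+\cdots+n^2$. There are orthonormal functions $u_1,\ldots,u_N\in H^1(\R^3)$ with density $\rho(x)=4N\pi^{-2}(1+|x|^2)^{-3}$ such that
\begin{align*}
\sum_{j=1}^N\langle u_j,\sqrt{-\Delta}\,u_j\rangle\leq\frac34(6\pi^2)^{1/3}\int_{\R^3}\rho^{4/3}\dd x-10^{-4}\,.
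\end{align*}
\end{theorem}

The functions are the spherical harmonics of degree less than $n$ on $\Sph^3$, carried to $\R^3$ by stereographic projection. In spectral terms, the variational principle shows that $V=(6\pi^2\rho)^{1/3}=2(3N)^{1/3}(1+|x|^2)^{-1}$ satisfies
\begin{align*}
\Tr\bigl(\sqrt{-\Delta}-V\bigr)_-\geq\iint_{\R^3\times\R^3}\bigl(|p|-V(x)\bigr)_-\frac{\dd p\dd x}{(2\pi)^3}+10^{-4}\,.
\end{align*}

The general problem is to find the largest constant $K_s$ such that
\begin{align*}
\sum_{j=1}^N\langle u_j,(-\Delta)^su_j\rangle\geq K_s\int_{\R^3}\rho^{1+2s/3}\dd x
\end{align*}
for all finite orthonormal families, where $0<s\leq1$. There are two evident upper bounds. One is the best constant $K_s^{(1)}$ for $N=1$. The other is the Thomas--Fermi constant
\begin{align*}
K_s^{\cl}=\frac3{3+2s}(6\pi^2)^{2s/3}\,.
\end{align*}
Transposed to this setting, the Lieb--Thirring conjecture reads $K_s=\min\{K_s^{\cl},K_s^{(1)}\}$.

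For the Laplacian on the line, the conjecture was proved for eigenvalue sums by Read and Schulz \cite{RS}, and for the remaining exponents in \cite{OAI}. In three dimensions, Read and Schulz deduce $K_1\geq(3/4)^{1/3}K_1^{\cl}$. Rumin's method \cite{Rum} and its refinement by Frank, Hundertmark, Jex, and Nam \cite{FHJN} apply to every $s$, and the latter gives $K_{1/2}\geq0.826\,K_{1/2}^{\cl}$.

Closed shells have been used before to exceed semiclassical bounds. Glaser, Grosse, and Martin \cite{GGM} used spherical harmonics and stereographic projection to disprove the conjecture for the number of bound states in dimensions $d\geq7$. We borrow this geometry from them. Helffer and Robert \cite{HR} used the harmonic oscillator to show that the semiclassical bound fails for eigenvalue moments of order $\gamma<1$. For those moments the oscillation caused by the shells dominates the smooth correction to Weyl's law. For eigenvalue sums the two have the same order, and their coefficients must be compared. Our second result makes this comparison.

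\begin{theorem}\label{thm:frac}
For $0<s\leq1$, the families of Theorem~\ref{thm:rel} satisfy, as $n\to\infty$,
\begin{align*}
\frac{\sum_j\langle u_j,(-\Delta)^su_j\rangle}{K_s^{\cl}\int_{\R^3}\rho^{1+2s/3}\dd x}=1+\frac{s^2(3+2s)(2s-1)}{6(4s+1)}\,\frac1{n^2}+o(n^{-2})\,.
\end{align*}
Moreover, there is $s_0>1/2$ such that
\begin{align*}
K_s<\min\bigl\{K_s^{\cl},K_s^{(1)}\bigr\}\,,\qquad 0<s<s_0\,.
\end{align*}
\end{theorem}

The coefficient changes sign exactly at the relativistic exponent, which is why Theorem~\ref{thm:rel} needs an exact computation. The comparison with $K_s^{(1)}$ is an adaptation of the two-copy argument of Frank, Gontier, and Lewin \cite{FGL}; see \cite{CDGW,CY} for related work on fractional inequalities of finite rank. The new assertion is the comparison with $K_s^{\cl}$.

These results fall short of the central question, whether $K_1=K_1^{\cl}$. We neither decide it nor improve the bound of \cite{RS}. At $s=1$ the coefficient above is $+1/6$, in agreement with the conjecture. What follows for that case is an obstruction: no argument that applies equally to all $0<s\leq1$ can produce the Thomas--Fermi constant.

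\section{Proof of Theorem~\ref{thm:rel}}

We first compute the kinetic energy for general $0<s\leq1$. Identify $\R^3$ with the punctured sphere $\Sph^3$ by stereographic projection, and let $\theta\in[0,\pi)$ be the polar angle measured from the image of the origin. The conformal factor and the normalised surface measure are
\begin{align*}
\Omega=\frac2{1+|x|^2}=1+\cos\theta\,,\qquad \mathrm{d}\omega=\frac{\Omega^3}{2\pi^2}\dd x\,.
\end{align*}
Norms of functions on the sphere refer to $L^2(\mathrm{d}\omega)$.

For $\nu\geq1$, let $\Pi_\nu$ be the projection onto the spherical harmonics of degree $\nu-1$. It has rank $\nu^2$, and $-\Delta_{\Sph^3}$ equals $\nu^2-1$ on its range. Its kernel at two points a distance $\vartheta$ apart is $\nu\chi_\nu(\vartheta)$, where $\chi_\nu(\vartheta)=\sin(\nu\vartheta)/\sin\vartheta$. We have the product formula
\begin{align}\label{eq:product}
\chi_\nu\chi_\mu=\sum_{k\in I(\nu,\mu)}\chi_k\,,\qquad I(\nu,\mu)=\{|\nu-\mu|+1,\,|\nu-\mu|+3,\ldots,\nu+\mu-1\}\,.
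\end{align}

We use the conformal covariance of the fractional Laplacian \cite{Lieb,Bec} in the following form. If $\varphi\in H^1(\Sph^3)$ and $u=(2\pi^2)^{-1/2}\Omega^{3/2-s}\varphi$, then
\begin{align}\label{eq:conformal}
\int_{\R^3}|p|^{2s}|\hat u(p)|^2\dd p=\sum_{\mu\geq1}a_\mu\|\Pi_\mu\varphi\|^2\,,\qquad a_\mu=\frac{\Gamma(\mu+\frac12+s)}{\Gamma(\mu+\frac12-s)}\,.
\end{align}

Let $Y_1,\ldots,Y_N$ be the union of real orthonormal bases of the ranges of $\Pi_1,\ldots,\Pi_n$, and set
\begin{align*}
u_j=(2\pi^2)^{-1/2}\,\Omega^{3/2}\,Y_j\,.
\end{align*}
These functions do not depend on $s$. They belong to $H^1(\R^3)$ and are orthonormal in $L^2(\R^3)$. Since $\sum_jY_j^2=N$, their density is $\rho=N\Omega^3/(2\pi^2)$, as stated in the theorem. Write
\begin{align*}
T_n=\sum_{j=1}^N\langle u_j,(-\Delta)^su_j\rangle\,,\qquad T_n^{\cl}=K_s^{\cl}\int_{\R^3}\rho^{1+2s/3}\dd x\,.
\end{align*}

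Both quantities can be expressed through the function $f=\Omega^s$ on the sphere. It depends only on $\theta$, so
\begin{align*}
f=\sum_{k\geq1}f_k\chi_k(\theta)\,,\qquad f_k=\frac2\pi\int_0^\pi f\sin(k\theta)\sin\theta\dd\theta\,,\qquad \|\Pi_kf\|^2=f_k^2\,.
\end{align*}
We have $|\nabla f|^2=s^2\Omega^{2s-1}(2-\Omega)$, and the distribution of $\Omega$ under $\mathrm{d}\omega$ is proportional to $\Omega^{1/2}(2-\Omega)^{1/2}\dd\Omega$ on $(0,2)$. Hence $f\in H^1(\Sph^3)$, and a quotient of two beta integrals gives
\begin{align}\label{eq:gradient}
\sum_{k\geq1}(k^2-1)f_k^2=\|\nabla f\|^2=\frac{3s^2}{4s+1}\|f\|^2\,.
\end{align}

\begin{lemma}\label{lem:exact}
Let $b_{\nu,k}=(\nu k)^{-1}\sum_{\mu\in I(\nu,k)}\mu a_\mu$. Then
\begin{align}\label{eq:exact}
T_n=\sum_{\nu=1}^n\nu^2\sum_{k\geq1}f_k^2\,b_{\nu,k}\,,\qquad T_n^{\cl}=\frac{(3N)^{1+2s/3}}{3+2s}\|f\|^2\,.
\end{align}
\end{lemma}

\begin{proof}
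The second identity follows by inserting $\rho$ and using $\int\Omega^{3+2s}\dd x=2\pi^2\|f\|^2$.

For the first, apply \eqref{eq:conformal} with $\varphi=fY_j$. If $Y$ runs through an orthonormal basis of the range of $\Pi_\nu$, then \eqref{eq:product} gives
\begin{align*}
\sum_Y\|\Pi_\mu(fY)\|^2=\nu\mu\iint f(\xi)f(\eta)\,\chi_\nu(\vartheta)\chi_\mu(\vartheta)\dd\omega(\xi)\dd\omega(\eta)=\nu\mu\sum_{k\in I(\nu,\mu)}\frac{f_k^2}{k}\,,
\end{align*}
where $\vartheta$ is the distance between $\xi$ and $\eta$. The conditions $k\in I(\nu,\mu)$ and $\mu\in I(\nu,k)$ are equivalent. Indeed, both say that $\nu+\mu+k$ is odd and that each of the three numbers is smaller than the sum of the other two. Multiply by $a_\mu$ and sum over $\mu\geq1$ and $\nu\leq n$. All terms are non-negative, so we may interchange the sums over $\mu$ and $k$, and \eqref{eq:exact} follows.
\end{proof}

For $k\leq\nu$, the set $I(\nu,k)$ consists of the $k$ numbers $\nu+j$ with $j\in J_k=\{-(k-1),-(k-3),\ldots,k-1\}$. We will use
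\begin{align}\label{eq:moments}
\sum_{j\in J_k}j=0\,,\qquad\sum_{j\in J_k}j^2=\frac{k(k^2-1)}3\,.
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
Let $s=1/2$. Then $a_\mu=\mu$ and $\|f\|^2=1$, and the sum in \eqref{eq:gradient} equals $1/4$. By \eqref{eq:moments}, $b_{\nu,k}=\nu+(k^2-1)/(3\nu)$ for $k\leq\nu$. As $b_{\nu,k}$ is symmetric in its indices, we obtain for all $\nu,k\geq1$
\begin{align*}
b_{\nu,k}=\nu+\frac{k^2-1}{3\nu}-r_{\nu,k}\,,\qquad r_{\nu,k}=\frac{(k-\nu)_+^3-(k-\nu)_+}{3\nu k}\geq0\,.
\end{align*}
Insert this into \eqref{eq:exact}, and discard all the terms $r_{\nu,k}$ except $r_{1,3}=2/3$ and $r_{1,4}=2$. With $M=n(n+1)/2$, so that $\sum_{\nu\leq n}\nu=M$ and $\sum_{\nu\leq n}\nu^3=M^2$, we find
\begin{align}\label{eq:upper}
T_n\leq M^2+\frac M{12}-\frac23f_3^2-2f_4^2\,.
\end{align}

Here $f=\sqrt2\cos(\theta/2)$. From $\int_0^\pi\cos(\theta/2)\cos(j\theta)\dd\theta=2(-1)^{j+1}/(4j^2-1)$ we get
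\begin{align*}
f_k=(-1)^k\frac{2\sqrt2}{\pi}\left(\frac1{4(k-1)^2-1}-\frac1{4(k+1)^2-1}\right).
\end{align*}
Since $\pi^2<10$, it follows that
\begin{align}\label{eq:gain}
\frac23f_3^2+2f_4^2=\frac8{\pi^2}\left[\frac23\left(\frac{16}{315}\right)^2+2\left(\frac{64}{3465}\right)^2\right]>0.8\cdot0.0024=0.00192\,.
\end{align}

On the other hand, $3N=M(2n+1)$ and $(2n+1)^2=8M+1$. The inequality $(1+y)^{2/3}\geq1+\frac23y-\frac19y^2$, valid for $y\geq0$, gives
\begin{align}\label{eq:lower}
T_n^{\cl}=\frac{(3N)^{4/3}}4=M^2\left(1+\frac1{8M}\right)^{2/3}\geq M^2+\frac M{12}-\frac1{576}\,.
\end{align}
The terms depending on $M$ in \eqref{eq:upper} and \eqref{eq:lower} agree. Since $1/576<0.00174$, we conclude from \eqref{eq:gain} that $T_n^{\cl}-T_n>10^{-4}$.
\end{proof}

The violation persists for the massive kinetic energy $t(p)=\sqrt{|p|^2+m^2}-m$. Its Thomas--Fermi functional is $(2\pi)^{-3}\iint_{|p|^3<6\pi^2\rho(x)}t(p)\dd p\dd x$. Since $|p|-m\leq t(p)\leq|p|$, the functions $\lambda^{3/2}u_j(\lambda x)$ have kinetic energy at most $\lambda T_n$ and Thomas--Fermi energy at least $\lambda T_n^{\cl}-mN$. The former is smaller once $\lambda>10^4mN$.

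\section{Proof of Theorem~\ref{thm:frac}}

\subsection{Large shells}

Fix $0<s\leq1$. By Lemma~\ref{lem:exact},
\begin{align}\label{eq:split}
T_n=\|f\|^2\sum_{\nu=1}^n\nu^2a_\nu+\sum_{\nu=1}^n\nu^2D_\nu\,,\qquad D_\nu=\sum_{k\geq1}f_k^2\,(b_{\nu,k}-a_\nu)\,.
\end{align}
The first term comes from the shell structure, and the second from the variation of the density. We treat them in turn.

\begin{lemma}\label{lem:shell}
As $n\to\infty$,
\begin{align*}
\frac{\|f\|^2}{T_n^{\cl}}\sum_{\nu=1}^n\nu^2a_\nu=1-\frac{s^2(3+2s)}{6n^2}+O(n^{-3})\,.
\end{align*}
\end{lemma}

\begin{proof}
Put $G(\nu)=\nu(\nu+1)\Gamma(\nu+\frac32+s)/\Gamma(\nu+\frac12-s)$ for $\nu\geq1$, and $G(0)=0$. Then
\begin{align*}
G(\nu)-G(\nu-1)=\nu a_\nu\bigl[(\nu+1)(\nu+\tfrac12+s)-(\nu-1)(\nu-\tfrac12-s)\bigr]=(3+2s)\nu^2a_\nu\,.
\end{align*}
Thus the quantity in the lemma equals $G(n)/(3N)^{1+2s/3}$. With $z=n+\frac12$ we have $3N=z(z^2-\frac14)$. Stirling's series gives
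\begin{align*}
\frac{\Gamma(z+\frac12+\sigma)}{\Gamma(z+\frac12-\sigma)}=z^{2\sigma}\left(1+\frac{\sigma(1-4\sigma^2)}{12z^2}+O(z^{-4})\right).
\end{align*}
Taking $\sigma=s+\frac12$, we obtain
\begin{align*}
\frac{G(n)}{(3N)^{1+2s/3}}=\left(1-\frac1{4z^2}\right)^{-2s/3}\left(1-\frac{s(s+1)(2s+1)}{6z^2}+O(z^{-4})\right).
\end{align*}
The coefficient of $z^{-2}$ is $\frac s6\bigl[1-(s+1)(2s+1)\bigr]=-\frac16s^2(3+2s)$.
\end{proof}

\begin{lemma}\label{lem:gradient}
We have $\displaystyle\lim_{\nu\to\infty}\nu^{2-2s}D_\nu=\frac{s(2s+1)}3\|\nabla f\|^2$.
\end{lemma}

\begin{proof}
Let $h(\mu)=\mu a_\mu$ and $\delta(\mu)=h(\mu+1)-2h(\mu)+h(\mu-1)$ for $\mu\geq2$. The recursion $a_{\mu+1}/a_\mu=(\mu+\frac12+s)/(\mu+\frac12-s)$ and the asymptotics $a_\mu\sim\mu^{2s}$ give
\begin{align*}
\delta(\mu)=\frac{2s(2s+1)\,\mu a_\mu}{\mu^2-(\frac12-s)^2}\sim2s(2s+1)\mu^{2s-1}\,.
\end{align*}
For $k\leq\nu/2$, the symmetry of $J_k$ yields
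\begin{align*}
b_{\nu,k}-a_\nu&=\frac1{2\nu k}\sum_{j\in J_k}\bigl[h(\nu+j)+h(\nu-j)-2h(\nu)\bigr]\\
&=\frac1{2\nu k}\sum_{j\in J_k}\sum_{|i|<|j|}(|j|-|i|)\,\delta(\nu+i)\,.
\end{align*}
The weights $|j|-|i|$ sum to $j^2$. By \eqref{eq:moments}, we therefore have for each fixed $k$
\begin{align}\label{eq:limit}
\lim_{\nu\to\infty}\nu^{2-2s}(b_{\nu,k}-a_\nu)=\frac{s(2s+1)}3(k^2-1)\,,
\end{align}
and, uniformly in $k\leq\nu/2$,
\begin{align}\label{eq:dominate}
\nu^{2-2s}|b_{\nu,k}-a_\nu|\leq Ck^2\,.
\end{align}

The bound \eqref{eq:dominate} also holds for $k>\nu/2$. Evaluating \eqref{eq:product} at $\vartheta=0$ shows that $\sum_{\mu\in I(\nu,k)}\mu=\nu k$. Hence $b_{\nu,k}$ is an average of numbers $a_\mu$ with $\mu<3k$. Both $b_{\nu,k}$ and $a_\nu$ thus lie in $[0,Ck^{2s}]$, while $\nu^{2-2s}\leq(2k)^{2-2s}$.

Since $\sum_kk^2f_k^2<\infty$ by \eqref{eq:gradient}, the claim follows from \eqref{eq:limit} and \eqref{eq:dominate} by dominated convergence.
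\end{proof}

\subsection{The one-particle constant}

\begin{lemma}\label{lem:binding}
If $0<s<1$ and $4s(3+2s)<9$, then $K_s<K_s^{(1)}$.
\end{lemma}

\begin{proof}
Put $q=1+2s/3$ and $\beta=3+2s$. We use the following result of Frank, Lenzmann, and Silvestre \cite[Section~3]{FLS}. The constant $K_s^{(1)}$ is attained at $\phi=Q/\|Q\|_2$, where $Q$ solves $(-\Delta)^sQ+Q=Q^{2q-1}$ and satisfies
\begin{align*}
c(1+|x|)^{-\beta}\leq Q(x)\leq C(1+|x|)^{-\beta}
\end{align*}
with $c>0$. In particular, $|(-\Delta)^s\phi|\leq C\phi$.

For large $R$, let $\phi_\pm(x)=\phi(x\pm Re_1)$, and set
\begin{align*}
\tau=\langle\phi,(-\Delta)^s\phi\rangle\,,\qquad\varepsilon=\langle\phi_+,\phi_-\rangle\,,\qquad t=\langle\phi_+,(-\Delta)^s\phi_-\rangle\,.
\end{align*}
Since $\beta>3$, we have $0<\varepsilon\leq CR^{-\beta}$ and $|t|\leq C\varepsilon$. The functions $(\phi_+\pm\phi_-)/\sqrt{2(1\pm\varepsilon)}$ are orthonormal, and their total kinetic energy is
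\begin{align}\label{eq:pair}
\frac{\tau+t}{1+\varepsilon}+\frac{\tau-t}{1-\varepsilon}=\frac{2(\tau-\varepsilon t)}{1-\varepsilon^2}\leq2\tau+CR^{-2\beta}\,.
\end{align}
With $\rho_0=\phi_+^2+\phi_-^2$, their density satisfies
\begin{align*}
\rho=\frac{\rho_0-2\varepsilon\phi_+\phi_-}{1-\varepsilon^2}\geq\rho_0-2\varepsilon\phi_+\phi_-\,.
\end{align*}
Convexity gives $\rho^q\geq\rho_0^q-2q\varepsilon\rho_0^{q-1}\phi_+\phi_-$. As $\rho_0$ is bounded, the last term has integral at most $C\varepsilon^2$.

The function $\rho_0^q-\phi_+^{2q}-\phi_-^{2q}$ is non-negative. On the ball $|x|\leq R/2$, both $\phi_+$ and $\phi_-$ are comparable to $R^{-\beta}$, so it is at least $cR^{-2q\beta}$ there. Consequently,
\begin{align*}
\int_{\R^3}\rho^q\dd x\geq2\int_{\R^3}\phi^{2q}\dd x+cR^{3-2q\beta}-CR^{-2\beta}\,.
\end{align*}
The assumption on $s$ is equivalent to $3-2q\beta>-2\beta$. Since $\tau=K_s^{(1)}\int\phi^{2q}$, comparison with \eqref{eq:pair} shows that the kinetic energy of the pair is less than $K_s^{(1)}\int\rho^q$ for large $R$.
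\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Lemma~\ref{lem:gradient} and \eqref{eq:gradient} give
\begin{align*}
\sum_{\nu=1}^n\nu^2D_\nu=\frac{s^3}{4s+1}\|f\|^2n^{2s+1}+o(n^{2s+1})\,,
\end{align*}
while $T_n^{\cl}\sim\|f\|^2n^{3+2s}/(3+2s)$. Combining this with \eqref{eq:split} and Lemma~\ref{lem:shell}, we obtain
\begin{align*}
\frac{T_n}{T_n^{\cl}}=1+s^2(3+2s)\left(\frac s{4s+1}-\frac16\right)\frac1{n^2}+o(n^{-2})\,,
\end{align*}
which is the stated expansion.

For $0<s<1/2$ the coefficient is negative, so $K_s<K_s^{\cl}$. For $s=1/2$, Theorem~\ref{thm:rel} gives $T_1<T_1^{\cl}$. Both sides are continuous in $s$, because $u_1$ is a fixed function in $H^1(\R^3)$. Hence $K_s<K_s^{\cl}$ on an interval $(0,s_0)$ with $s_0>1/2$. We may assume $s_0\leq0.54$. Then $4s(3+2s)<9$ on this interval, and Lemma~\ref{lem:binding} gives $K_s<K_s^{(1)}$ there as well.
\end{proof}

\end{document}
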